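# A SHORT PROOF OF THE RISK BOUNDS FOR RECOVERING CONVEX BOUNDARIES FROM BLURRED AND NOISY OBSERVATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldenshluger and Zeevi bounded the pointwise and Hausdorff risks of a probing estimator of the convex support of an image observed after convolution and in Gaussian white noise. We give a short proof of both bounds, with the same estimator, function classes and rates. The stochastic error is handled by Bessel's inequality and a single finite net. One application of Helly's theorem then yields both bounds, with constants that depend only on the dimension and the ill-posedness index $\beta$. The proof covers all $\beta>1/2$, and we show that the theorems as originally stated are false for $\beta\le 1/2$.

*AMS subject classifications.* 62G05, 62H35.
*Key words and phrases.* Boundary estimation, deconvolution, support function, Helly's theorem, rates of convergence.

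## 1. Introduction.

This paper concerns the estimation of the convex support $G$ of an intensity function $f$ from a blurred and noisy image. Goldenshluger and Zeevi [7] proposed to move a cube toward $G$ from each direction and to stop when the estimated mass inside the cube reaches a threshold. The stopping positions estimate the support function of $G$, and the corresponding half-spaces intersect in an estimate of $G$. The main results of [7] bound the risks of these two estimators.

Two lines of earlier work are relevant. The first estimates a convex set from indirect data through its support function; see [5, 6] for moment and tomographic data, and [4] for samples with measurement error. The second studies convex sets described by the masses that half-spaces cut off. It includes the centerpoint theorem of Rado [10] (see also [8]), and the work of Brunel on depth regions [2] and on random polytopes under a cap condition like the one used below [3]. We know of no proof of the results of [7] other than the original.

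That proof uses interpolation between Sobolev spaces, two entropy calculations, a sharp tail inequality for Gaussian suprema and a three-term decomposition of the risk. We replace these by two observations.

First, precise increment bounds for the noise are unnecessary. The rate already contains a logarithm, so any Lipschitz bound that is polynomial in the smoothing parameter suffices. Bessel's inequality gives one for all positions and orientations of the cube at once (Theorem 1).

Second, when the estimated masses are uniformly accurate, each estimated half-space discards little mass. No $d+1$ of them can then discard a whole cap of $G$, so by Helly's theorem their full intersection meets the cap. This gives the pointwise and Hausdorff bounds together (Theorems 2 and 3).

The estimator and the rates are those of [7], and the tools are classical. Our use of Bessel's inequality proves a case of Maurin's theorem on Hilbert–Schmidt embeddings [9]. Our use of Helly's theorem is the centerpoint argument of [8, 10], applied to a cap. No result of [7] is assumed.

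Section 2 sets up the model and Section 3 describes the estimator. Section 4 states the risk bounds and shows that they require $\beta>1/2$. Section 5 compares the argument with the original, and Section 6 contains the proofs.

## 2. Problem formulation.

*The model.* We observe
$$dY(x)=(K*f)(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb R^d,$$
where $dW$ is Gaussian white noise, $0<\varepsilon<1$, and the real kernel $K\in L_1(\mathbb R^d)$ is known. The unknown function satisfies $0\le f\le M$. Its support $G$ is a convex body in the unit ball $B^d$, with the origin in its interior. Write $\widehat q(\omega)=\int q(x)e^{i\omega'x}dx$.

**Assumption 1.** For some $L,\beta>0$ and all $\omega\in\mathbb R^d$, we have $|\widehat K(\omega)|\ge L(1+|\omega|^2)^{-\beta/2}$.

*Geometry and notation.* For a compact convex set $C$ and $u\in S^{d-1}$, let $h_C(u)=\max_{x\in C}x'u$. The Hausdorff distance between two such sets is
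$$\Delta_\infty(C_1,C_2)=\sup_{u\in S^{d-1}}|h_{C_1}(u)-h_{C_2}(u)|;$$
see [11, Section 1.8]. Put $h=h_G$, and define the caps of $G$ and the mass of a set by
$$H_u(\eta)=\{x\in G:x'u\ge h(u)-\eta\},\qquad \mu(B)=\int_Bf(x)\,dx.$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L_2(\mathbb R^d)$. The Sobolev space $H^s$ has norm
$$\|q\|_s^2=(2\pi)^{-d}\int|\widehat q(\omega)|^2(1+|\omega|^2)^s\,d\omega,$$
which is invariant under rigid motions. Throughout,
$$n:=\ln(1/\varepsilon),\qquad [Z]_n:=(\mathbb E|Z|^n)^{1/n}.$$

## 3. The estimation scheme.

*The probes.* The probe functional is
$$\ell_f(u,r)=\mu\{x:x'u\ge r\},\qquad u\in S^{d-1},\ r\in[0,1].$$
Let $\Theta=O(d)\times[0,1]$, where $O(d)$ is the orthogonal group, and let $e_1$ be the first coordinate vector. For $(A,r)\in\Theta$, consider the cube
$$E_{A,r}=A\big([-1,1]^d+(1+r)e_1\big).$$
Within $B^d$ it coincides with the half-space $\{x'Ae_1\ge r\}$. Hence $\ell_f(Ae_1,r)=\mu(E_{A,r})$.

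We smooth the cube as in [7]. Let $\gamma$ be the probability density on $(0,1)$ proportional to $e^{-1/[t(1-t)]}$, and let $\Gamma$ be its distribution function. For $0<\delta<1$, put
$$p_\delta(t)=\Gamma\Big(\frac{t+1}{\delta}\Big)-\Gamma\Big(\frac{t-1+\delta}{\delta}\Big),\qquad \varphi_\delta(x)=\prod_{j=1}^dp_\delta(x_j),$$
$$\varphi_{A,r}(x)=\varphi_\delta\big(A'x-(1+r)e_1\big).$$
The smooth function $\varphi_{A,r}$ takes values in $[0,1]$, vanishes outside $E_{A,r}$, and equals $1$ on the concentric cube of side $2-2\delta$. (The rigid motion in formula (7) of [7] is written here so that the support is the cube intended there.)

**Lemma 1.** *If $\beta>1/2$ and $0<\delta<1$, then $\|\varphi_\delta\|_\beta\le C_1\delta^{1/2-\beta}$, where $C_1=C_1(d,\beta)$.*

*Estimation of the probe functional.* For real $q\in H^\beta$, define $\psi_q$ by $\widehat\psi_q(\omega)=\widehat q(\omega)/\widehat K(-\omega)$. By Assumption 1 and Parseval's identity, $\|\psi_q\|\le\|q\|_\beta/L$ and
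$$\int\psi_q\,dY=\langle f,q\rangle+X(q),\qquad X(q):=\varepsilon\int\psi_q\,dW. \tag{1}$$
This is the linear functional strategy [1]. The noise $X(q)$ is linear in $q$, centered and Gaussian. A standard normal variable $Z$ has $[Z]_n\le\sqrt n$ for $n\ge2$, so in that range
$$[X(q)]_n\le\frac{\varepsilon\sqrt n}{L}\,\|q\|_\beta. \tag{2}$$

Take $\delta$ equal to
$$\delta_*=\Big(\frac{\varepsilon\sqrt n}{LM}\Big)^{1/(\beta+1/2)}, \tag{3}$$
and let $\tilde\ell(A,r)$ be the observable quantity (1) with $q=\varphi_{A,r}$. We use the version of this process that is continuous on $\Theta$; it is constructed in Section 6. Its uniform error is
$$D=\sup_{(A,r)\in\Theta}|\tilde\ell(A,r)-\ell_f(Ae_1,r)|.$$

**Theorem 1.** *Let Assumption 1 hold with $\beta>1/2$. If $n\ge2$ and $\varepsilon\le\delta_*<1$, then*
$$[D]_n\le C_2M\delta_*,$$
*where $C_2=C_2(d,\beta)\ge1$.*

The conditions on $n$ and $\delta_*$ hold for all small $\varepsilon$. Since $(\mathbb ED^2)^{1/2}\le[D]_n$, this result contains Theorem 1 of [7].

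*The estimators of $h$ and $G$.* For each $u$, choose any $A_u\in O(d)$ with $A_ue_1=u$. Given $C_3>0$, put
$$\theta_*=\Big(\frac\varepsilon LM^{\beta-1/2}\sqrt{C_3n}\Big)^{1/(\beta+1/2)}=\kappa M\delta_*,\qquad\kappa:=C_3^{1/(2\beta+1)}.$$
Define
$$\tilde h_*(u)=\max\{r\in[0,1]:\tilde\ell(A_u,r)\ge\theta_*\},$$
with $\max\varnothing=0$, and
$$\tilde G_*=\{x:x'u\le\tilde h_*(u)\text{ for all }u\in S^{d-1}\}.$$
The set $\tilde G_*$ is compact and convex, contains the origin, and lies in $B^d$.

## 4. Accuracy of the support function estimator.

*The function classes.* Fix $M,Q,\Delta>0$ and $\alpha\ge1$.

**Definition 1.** A function $f$ as in Section 2 belongs to $\mathcal F_u(\alpha)$ if
$$\mu(H_u(\eta))\ge Q\eta^\alpha\qquad\text{for all }\eta\in(0,\Delta).$$
It belongs to $\mathcal F(\alpha)$ if this holds for every $u\in S^{d-1}$.

*Risk bounds.* The next two statements are Theorems 2 and 3 of [7]. The rate in both is
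$$\rho_\varepsilon:=Q^{-1/\alpha}\Big\{M^{\beta-1/2}\frac\varepsilon L\sqrt{\ln\frac1\varepsilon}\Big\}^{1/(\alpha(\beta+1/2))}=\Big(\frac{M\delta_*}{Q}\Big)^{1/\alpha}.$$

**Theorem 2.** *Let Assumption 1 hold with $\beta>1/2$. Fix $C_3\ge(e^2C_2)^{2\beta+1}$ and put $C_4=\sqrt2\,(2d+3)\kappa$. For all sufficiently small $\varepsilon$ and every $u\in S^{d-1}$,*
$$\sup_{f\in\mathcal F_u(\alpha)}\{\mathbb E|\tilde h_*(u)-h(u)|^2\}^{1/2}\le C_4\rho_\varepsilon.$$

**Theorem 3.** *Under the same conditions, for all sufficiently small $\varepsilon$,*
$$\sup_{f\in\mathcal F(\alpha)}\{\mathbb E\Delta_\infty^2(\tilde G_*,G)\}^{1/2}\le C_4\rho_\varepsilon.$$

With the smallest admissible $C_3$, both $C_3$ and $C_4$ depend only on $d$ and $\beta$. No regularity of $u\mapsto A_u$ is required. If this map is not measurable, the expectation in Theorem 3 is read as an outer expectation.

*The range of $\beta$.* The statements in [7] allow any $\beta>0$. They fail for every $\beta\le1/2$, as the following result shows.

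**Proposition 1.** *Let $0<\beta\le1/2$ and $L=M=1$. Let $K\in L_1(\mathbb R^d)$ be the Bessel kernel, $\widehat K(\omega)=(1+|\omega|^2)^{-\beta/2}$.*

*(i) Let $f$ be the indicator of $\frac12B^d$, which lies in $\mathcal F(d)$ for suitable $Q,\Delta$. For every $C_3>0$ and every $u$,*
$$\liminf_{\varepsilon\to0}\mathbb P\{\tilde h_*(u)=1\}>0.$$
*Thus $\tilde h_*(u)$ is inconsistent, and so is $\tilde G_*$ when $d=1$.*

*(ii) If $\beta<1/2$, then for every $d$ there are $\alpha,Q,\Delta$ for which no estimator has pointwise or Hausdorff risk $O(\rho_\varepsilon)$ over $\mathcal F(\alpha)$.*

## 5. Discussion.

1. The proof of Theorem 3 in [7] starts from the inequality $\Delta_\infty(\tilde G_*,G)\le\sup_u|\tilde h_*(u)-h(u)|$. This can fail, because $\tilde h_*$ need not be a support function, a difficulty also noted in [2, 4]. For example, lowering the support function of a square by a small $t$ moves its corners by $\sqrt2\,t$. The remedy in [2, 4] costs a factor equal to the ratio of the outer and inner radii of the set. Helly's theorem avoids this factor, because it works with discarded masses.

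2. The entropy calculation in [7] takes $u\mapsto A_u$ to be Lipschitz. For $d=3$ there is not even a continuous choice, since $A_ue_2$ would be a continuous unit tangent field on $S^2$. Indexing the probes by all of $O(d)$ removes the issue and changes only a constant.

3. The variance bound in Lemma 1 of [7] also requires $\beta>1/2$, as the proof of Proposition 1(i) shows. A kernel that satisfies Assumption 1 with $\beta\le1/2$ satisfies it with every $\beta'>1/2$, so Theorems 2 and 3 apply once the estimator is tuned to $\beta'$. At $\beta=1/2$, Proposition 1 refutes the pointwise bound in every dimension and the Hausdorff bound for $d=1$. We make no claim about the Hausdorff bound for $\beta=1/2$ and $d\ge2$.

## 6. Proofs.

In the proofs of Lemma 1 and Theorem 1, $c$ denotes a positive constant that depends only on $d$ and $\beta$ and may change from line to line.

**Proof of Lemma 1.** The derivative $p_\delta'$ is the difference of two translates of $\delta^{-1}\gamma(\cdot/\delta)$, at distance $2-\delta$ from each other. Therefore
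$$|\lambda\,\widehat p_\delta(\lambda)|=2\,|\widehat\gamma(\delta\lambda)|\,|\sin((1-\delta/2)\lambda)|. \tag{4}$$
Bounding the sine by $1$ and rescaling gives
$$\int|\lambda|^{2\beta}|\widehat p_\delta(\lambda)|^2d\lambda\le4\delta^{1-2\beta}\int|\lambda|^{2\beta-2}|\widehat\gamma(\lambda)|^2d\lambda.$$
The last integral is finite, because $\beta>1/2$ and $\widehat\gamma$ decreases rapidly. The lemma now follows from $\widehat\varphi_\delta(\omega)=\prod_j\widehat p_\delta(\omega_j)$, $\int p_\delta^2\le2$ and $(1+|\omega|^2)^\beta\le c(1+\sum_j|\omega_j|^{2\beta})$. $\square$

**Proof of Theorem 1.** Write $\delta=\delta_*$ and $m=\lceil\beta\rceil+d$. All probes vanish outside the ball $U=(2+\sqrt d)B^d$. Let $\mathcal H$ be the Hilbert space of real functions in $H^m$ that vanish outside $U$, and let $(g_k)$ be an orthonormal basis of $\mathcal H$.

*A pathwise bound on the noise.* For $q\in\mathcal H$ and multi-indices $|j|\le m$, we have $|\omega^j\widehat q(\omega)|\le\int_U|\partial^jq|\le c\|q\|_m$. The real and imaginary parts of $q\mapsto\widehat q(\omega)$ are thus functionals on $\mathcal H$ of norm at most $c(1+|\omega|^2)^{-m/2}$. Bessel's inequality gives $\sum_k|\widehat g_k(\omega)|^2\le c(1+|\omega|^2)^{-m}$, and so
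$$\sum_k\|g_k\|_\beta^2\le c\int(1+|\omega|^2)^{\beta-m}d\omega<\infty.$$
Put $\Xi=(\sum_kX(g_k)^2)^{1/2}$. By Minkowski's inequality and (2),
$$[\Xi]_n\le\Big(\sum_k[X(g_k)]_n^2\Big)^{1/2}\le c\,\frac{\varepsilon\sqrt n}{L}. \tag{5}$$
For each $q\in\mathcal H$, (2) shows that $X(q)=\sum_k\langle q,g_k\rangle_{\mathcal H}X(g_k)$ in mean square. Take this series as the version of $X$. By the Cauchy–Schwarz inequality, almost surely it converges for all $q\in\mathcal H$ at once, and $|X(q)|\le\Xi\,\|q\|_m$.

Now regard $\varphi_\delta(A'x-(1+r)e_1)$ as a function of $(x,A,r)$, with $x\in U$ and $(A,r)$ in the convex hull of $\Theta\subset\mathbb R^{d^2+1}$. Its derivatives of order at most $m+1$ are bounded by $c\delta^{-m-1}$. By the mean value theorem, for $\tau,\tau'\in\Theta$,
$$|X(\varphi_\tau)-X(\varphi_{\tau'})|\le\Xi\,\|\varphi_\tau-\varphi_{\tau'}\|_m\le c\,\Xi\,\delta^{-m-1}|\tau-\tau'|. \tag{6}$$
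In particular, this version of $\tilde\ell$ is continuous. The construction so far is valid for every $\beta>0$.

*One net.* Choose a $\delta^{m+1}$-net $\mathcal N\subset\Theta$ with $N\le(c\delta^{-m-1})^{d^2+1}$ points. Since $\delta\ge e^{-n}$, we have $N^{1/n}\le c$. By (6),
$$S:=\sup_{\tau\in\Theta}|X(\varphi_\tau)|\le\Big(\sum_{\tau\in\mathcal N}|X(\varphi_\tau)|^n\Big)^{1/n}+c\,\Xi.$$
Take $[\,\cdot\,]_n$ norms and apply (2), (5), Lemma 1 and (3):
$$[S]_n\le\frac{\varepsilon\sqrt n}{L}\big(N^{1/n}\|\varphi_\delta\|_\beta+c\big)\le c\,\frac{\varepsilon\sqrt n}{L}\,\delta^{1/2-\beta}=cM\delta.$$

*The bias.* The probe $\varphi_{A,r}$ differs from the indicator of $E_{A,r}$ by at most $1$, on a set of volume at most $2^d-(2-2\delta)^d\le d2^d\delta$. Hence (1) gives $D\le d2^dM\delta+S$, and the theorem follows. $\square$

The remaining step is deterministic. It uses Helly's theorem [11, Section 1.1]: a family of compact convex sets in $\mathbb R^d$ has a common point if every subfamily with at most $d+1$ members has one.

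**Lemma 2.** *Let $f\in\mathcal F_u(\alpha)$, and suppose that $\eta:=\{(2d+3)\theta_*/Q\}^{1/\alpha}<\Delta$. If $D<\theta_*$, then*
$$h(u)-\eta\le h_{\tilde G_*}(u)\le\tilde h_*(u)\le h(u). \tag{7}$$

**Proof.** For $r\ge h(u)$ we have $\ell_f(u,r)=0$, and hence $\tilde\ell(A_u,r)<\theta_*$. This gives the last inequality. The middle one holds by the definition of $\tilde G_*$.

For the first inequality, take any $v\in S^{d-1}$. If $\tilde h_*(v)<r\le1$, then $\tilde\ell(A_v,r)<\theta_*$, so $\ell_f(v,r)<2\theta_*$. Letting $r$ decrease to $\tilde h_*(v)$ gives
$$\mu\{x:x'v>\tilde h_*(v)\}\le2\theta_*.$$
This bound is trivially true when $\tilde h_*(v)=1$. Consequently, any $d+1$ of the compact convex sets
$$H_u(\eta)\cap\{x:x'v\le\tilde h_*(v)\},\qquad v\in S^{d-1},$$
intersect in a set of mass at least $Q\eta^\alpha-2(d+1)\theta_*=\theta_*>0$. By Helly's theorem, all these sets share a point. That point lies in $\tilde G_*\cap H_u(\eta)$, so $h_{\tilde G_*}(u)\ge h(u)-\eta$. $\square$

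**Proof of Theorems 2 and 3.** Let $\eta$ be as in Lemma 2. Since $\alpha(\beta+1/2)>1$, for small $\varepsilon$ we have $\varepsilon\le\eta<\Delta$, and Theorem 1 applies. The required smallness does not depend on $f$ or $u$. Because $\kappa\ge e^2C_2$, Markov's inequality gives
$$\mathbb P\{D\ge\theta_*\}\le(C_2/\kappa)^n\le e^{-2n}=\varepsilon^2.$$

On the event $\{D<\theta_*\}$, (7) yields $|\tilde h_*(u)-h(u)|\le\eta$ for $f\in\mathcal F_u(\alpha)$. For $f\in\mathcal F(\alpha)$, (7) holds in every direction, so $\Delta_\infty(\tilde G_*,G)\le\eta$. Off this event both losses are at most $1$, because $h$, $\tilde h_*$ and $h_{\tilde G_*}$ take values in $[0,1]$. Each risk is therefore at most
$$(\eta^2+\varepsilon^2)^{1/2}\le\sqrt2\,\eta=\sqrt2\,\{(2d+3)\kappa\}^{1/\alpha}\rho_\varepsilon\le C_4\rho_\varepsilon.\qquad\square$$

This completes the proof of the risk bounds. It remains to justify the restriction on $\beta$.

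**Proof of Proposition 1.** (i) Write $\delta=\delta_*$. The probe at $r=1$ misses $G$, so $\tilde\ell(A_u,1)$ is centered Gaussian with standard deviation $\varepsilon\|\varphi_\delta\|_\beta$. Whenever it exceeds $\theta_*$, we have $\tilde h_*(u)=1$. It thus suffices to show that $\theta_*=O(\varepsilon\|\varphi_\delta\|_\beta)$.

If $\beta<1/2$, then $\theta_*=o(\varepsilon)$, while $\|\varphi_\delta\|_\beta\ge\|\varphi_\delta\|\ge1$ for $\delta\le1/2$.

If $\beta=1/2$, then $\delta=\varepsilon\sqrt n$ and $\theta_*=\kappa\varepsilon\sqrt n$. We have $|\widehat\gamma(t)|\ge\cos1$ for $|t|\le1$. Hence, for small $\varepsilon$, (4) gives
$$\|\varphi_\delta\|_{1/2}^2\ge\frac1{2\pi}\int|\lambda|\,|\widehat p_\delta(\lambda)|^2d\lambda\ge c\int_1^{1/\delta}\frac{\sin^2((1-\delta/2)\lambda)}{\lambda}\,d\lambda\ge c'n,$$
with absolute constants $c,c'>0$.

Finally, when $d=1$ we have $\tilde G_*=[-\tilde h_*(-1),\tilde h_*(1)]$, so $\tilde G_*$ is inconsistent too.

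(ii) Choose $k$ so large that $(k+d)(\beta+1/2)<k$. Put $\alpha=k+d$ and $t=\varepsilon^{1/k}$, with $\varepsilon$ small enough that $t\le1/4$. Let
$$f_0(x)=(1/2-|x|)_+^k,\qquad f_1(x)=f_0(x)\,\mathbf 1\{|x|\le1/2-t\}.$$
In either support, a cap of height $\eta<1/4$ contains a ball of radius $\eta/4$ on which the function is at least $(\eta/4)^k$. So both functions belong to $\mathcal F(\alpha)$, with $\Delta=1/4$ and $Q$ independent of $\varepsilon$.

The two support functions differ by $t$ in every direction. The Kullback–Leibler divergence between the two laws of $Y$ is
$$\frac{\|K*(f_0-f_1)\|^2}{2\varepsilon^2}\le\frac{\|f_0-f_1\|^2}{2\varepsilon^2}=O(1).$$
When this divergence is at most $a$, every test between the two laws has an error probability of at least $e^{-a}/4$ under one of them [12, Theorem 2.2]. Every estimator therefore has maximal risk at least a constant multiple of $t$, for either loss. By the choice of $k$, $\rho_\varepsilon=o(t)$. $\square$
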